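\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\IZ}{\widehat{I}_{\mathbb{Z}}}
\newcommand{\IxiZ}{\widehat{I}_{\mathbb{Z}}^{\leq \xi}}
\newcommand{\YZ}{\mathcal{Y}_{\mathbb{Z}}}
\newcommand{\CZ}{\mathcal{C}_{\mathbb{Z}}}
\newcommand{\CQ}{\mathcal{C}_Q}
\newcommand{\tdxi}{\widetilde{D}_{\xi}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\m}{\mathfrak{m}}

\title[Screening operators and the vanishing of $q$-characters]{Screening operators, mesh relations and the vanishing of $q$-characters}
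\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a Dynkin quiver with a height function $\xi$, Casbi and Li attach a homomorphism $\tdxi$ that evaluates $q$-characters of representations of the corresponding quantum affine algebra at certain products of roots. They showed that $\tdxi$ annihilates the $q$-character of every non-trivial standard module in Hernandez--Leclerc's category $\CZ$. Their proof uses a duality between Kirillov--Reshetikhin modules in types $A$ and $D$ and a computer calculation in type $E$. We give a short proof that treats all types and all orientations at once. The roots labelling the Auslander--Reiten quiver provide a specialization of the screening operators, and the sum of the specialized operators is the Euler derivation of a grading. The theorem is then Euler's identity for a homogeneous Laurent polynomial.
\end{abstract}

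\maketitle

\section{Introduction}

Let $\mathfrak{g}$ be a complex simple Lie algebra of simply-laced type and let $U_q(\widehat{\mathfrak{g}})$ be its quantum affine algebra. The $q$-character morphism $\chi_q$ of Frenkel and Reshetikhin \cite{FR99} embeds the Grothendieck ring of finite-dimensional $U_q(\widehat{\mathfrak{g}})$-modules into a ring of Laurent polynomials. They also introduced derivations of this ring, the screening operators, and Frenkel and Mukhin \cite{FM01} proved that the image of $\chi_q$ is their common kernel.

Hernandez and Leclerc \cite{HL10,HL15} singled out a monoidal subcategory $\CZ$ whose fundamental modules $L(Y_{i,p})$ are indexed by the vertices of the Auslander--Reiten quiver of the derived category of a Dynkin quiver $Q$. In this way each variable $Y_{i,p}$ is labelled by a root $\beta_{i,p}$ of $\mathfrak{g}$. The positive roots coming from representations of $Q$ determine a smaller category $\CQ$, which categorifies the coordinate ring $\CC[\mathbf{N}]$ of a maximal unipotent subgroup.

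Baumann, Kamnitzer and Knutson \cite{BKK21} defined a morphism $\overline{D}$ on $\CC[\mathbf{N}]$ that computes equivariant multiplicities of Mirkovi\'c--Vilonen cycles. Casbi and Li \cite{CL23} recovered $\overline{D}$ from the truncated $q$-characters of $\CQ$ by means of a substitution $\tdxi$, which replaces each $Y_{i,p}$ by an explicit Laurent monomial in the roots. In \cite{CL24} they applied the same substitution to full $q$-characters and found the following identities.

\begin{theorem}[{\cite[Theorem 1.1]{CL24}}] \label{thm:main}
For every Dynkin quiver $Q$, every height function $\xi$ adapted to $Q$ and every non-trivial standard module $M$ in $\CZ$,
$$ \tdxi\left(\chi_q(M)\right)=0 . $$
\end{theorem}

The proof in \cite{CL24} has three parts. In types $A$ and $D$, for one orientation, the result is derived from a duality between Kirillov--Reshetikhin modules, established type by type with T-systems. It is then transported to the other orientations by reflections. Types $E_6$, $E_7$ and $E_8$ are checked by computer. More recently, the search for a conceptual explanation of these identities led Casbi \cite{Cas26} to realize certain truncated $q$-characters as Euler characteristics of chain complexes. We know of no earlier uniform proof of Theorem~\ref{thm:main}.

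The purpose of this paper is to give one. Write a $q$-character as a sum of monomials $\sum_{\m} c_{\m}\m$, and let $u_{i,p}(\m)$ be the exponent of $Y_{i,p}$ in $\m$. We show in Proposition~\ref{prop:screening} that, for each vertex $i$ of $Q$,
\begin{equation} \label{eq:intro}
\sum_{\m} c_{\m} \Big( \sum_{p} u_{i,p}(\m)\,\beta_{i,p} \Big) \tdxi(\m) = 0 .
\end{equation}
This is the equation of the $i$th screening operator, with the roots $\beta_{i,p}$ substituted for its formal generators. Now add these equations over $i$. For a fundamental module $L(Y_{j,s})$, the mesh relations show that $\sum_{i,p}u_{i,p}(\m)\beta_{i,p}=\beta_{j,s}$ for every monomial $\m$ that occurs. Hence $\beta_{j,s}\cdot\tdxi(\chi_q(L(Y_{j,s})))=0$, and a root is not zero.

The ingredients are all known. The two properties of $\tdxi$ in Section~\ref{sec:D} are due to Casbi and Li, and we prove them from the definition so that nothing depends on the results of \cite{CL23,CL24}. The grading $\deg Y_{i,p}=\beta_{i,p}$ is used in \cite{CL24}, and it underlies the block decomposition of $\CZ$, see \cite{CM05,FO21,KKOP22}. Screening operators have also been realized as derivations with values in a function field by Zeitlin \cite{Zei26}, in connection with the $q$-Miura transformation. Our contribution is to observe that the roots $\beta_{i,p}$ specialize the screening operators over $\tdxi$, and that these specializations add up to the Euler derivation.

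Section~\ref{sec:AR} fixes the notation for roots. Section~\ref{sec:reminders} recalls the facts on $q$-characters that we use and constructs $\tdxi$. We prove \eqref{eq:intro} in Section~\ref{sec:screening} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Auslander--Reiten combinatorics} \label{sec:AR}

\subsection{Roots on the repetition quiver}

Let $I$ be the vertex set of the Dynkin diagram of $\mathfrak{g}$, with $n$ elements, and write $i\sim j$ for adjacent vertices. Let $\Delta\supset\Delta_+$ be the sets of roots and of positive roots, $\alpha_i$ the simple roots, $s_i$ the simple reflections and $h$ the Coxeter number. The invariant scalar product is normalized by $(\alpha_i,\alpha_i)=2$. We regard roots as non-zero elements of the field of rational functions $\CC(\mathfrak{t}^*)=\CC(\alpha_1,\ldots,\alpha_n)$.

Fix an orientation $Q$ of the diagram and an adapted height function $\xi:I\to\ZZ$, so that $\xi(j)=\xi(i)-1$ for each arrow $i\to j$. As in \cite{HL15}, put
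$$ \IZ := \{(i,p) \mid i\in I,\ p\in \xi(i)+2\ZZ\}, \qquad \IxiZ := \{(i,p)\in\IZ \mid p\leq\xi(i)\} . $$
Let $\tau$ be the Coxeter element in which $s_i$ stands to the left of $s_j$ whenever $i\to j$. Let $\gamma_i$ be the sum of the $\alpha_k$ over the vertices $k$ from which there is a path to $i$, including $k=i$. This is the dimension vector of the indecomposable injective representation at $i$. Set
$$ \beta_{i,p} := \tau^{(\xi(i)-p)/2}(\gamma_i)\in\Delta , \qquad (i,p)\in\IZ . $$
These are the dimension vectors of the indecomposable objects of $\mathcal{D}^b(\operatorname{Rep} Q)$, see \cite[\S\S 2.2--2.3]{HL15}. We have $\beta_{i,p+2h}=\beta_{i,p}$ because $\tau^h=1$, and the Auslander--Reiten triangles give the \emph{mesh relations}
\begin{equation} \label{eq:mesh}
\beta_{i,p}+\beta_{i,p+2}=\sum_{j\sim i}\beta_{j,p+1} .
\end{equation}

\subsection{The inverse quantum Cartan matrix}

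Let $C(z)$ be the matrix with entries $z+z^{-1}$ on the diagonal, $-1$ in position $(i,j)$ when $i\sim j$, and $0$ elsewhere. Expand its inverse as $\tC_{i,j}(z)=\sum_{m\in\ZZ}\tC_{i,j}(m)z^m$, with $\tC_{i,j}(m)=0$ for $m\leq 0$, and set
$$ e_{i,j}(m):=\tC_{i,j}(m-1)-\tC_{i,j}(m+1) . $$
Thus $e_{i,j}(m)=0$ for $m<0$. Comparing the coefficients of $z^m$ in the identity $C(z)\cdot(z-z^{-1})\tC(z)=(z-z^{-1})\,\mathrm{Id}$ gives
\begin{equation} \label{eq:rec}
e_{i,j}(m+1)+e_{i,j}(m-1)-\sum_{k\sim i}e_{k,j}(m)=\delta_{i,j}\left(\delta_{m,1}-\delta_{m,-1}\right), \qquad m\in\ZZ .
\end{equation}

The next two standard facts enter the proof of Theorem~\ref{thm:main} only to check that $\tdxi$ is well defined (Lemma~\ref{lem:period}).
\begin{enumerate}
\item[(R1)] The roots $\gamma_i$ represent the orbits of $\tau$ on $\Delta$, one for each orbit, and each orbit has $h$ elements \cite[Ch.~VI, \S1, no.~11, Proposition 33]{Bou}. Hence every root occurs exactly once among the $\beta_{j,s}$ with $\xi(j)<s\leq\xi(j)+2h$.
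\item[(R2)] If $(i,p),(j,s)\in\IZ$ and $p<s$, then $e_{i,j}(s-p)=-(\beta_{i,p},\beta_{j,s})$ \cite[Proposition 3.2]{HL15}.
\end{enumerate}

\section{Reminders on \texorpdfstring{$q$}{q}-characters and the map \texorpdfstring{$\tdxi$}{D}} \label{sec:reminders}

\subsection{The category \texorpdfstring{$\CZ$}{CZ} and its \texorpdfstring{$q$}{q}-characters}

Assume that $q\in\CC^\times$ is not a root of unity. The simple finite-dimensional $U_q(\widehat{\mathfrak{g}})$-modules of type $1$ are denoted $L(\m)$, where $\m$ is a dominant monomial, that is, a product of variables $Y_{i,a}$ with $i\in I$ and $a\in\CC^\times$. For $(i,p)\in\IZ$ we abbreviate $Y_{i,q^p}$ to $Y_{i,p}$ and put
$$ \YZ:=\ZZ[Y_{i,p}^{\pm1} \mid (i,p)\in\IZ], \qquad A_{i,p+1}:=Y_{i,p}Y_{i,p+2}\prod_{j\sim i}Y_{j,p+1}^{-1} . $$
The category $\CZ$ consists of the finite-dimensional modules whose composition factors are of the form $L(\m)$ with $\m\in\YZ$. It is monoidal, and $\chi_q$ restricts to a ring homomorphism $K_0(\CZ)\to\YZ$, see \cite{HL10,HL15}. A \emph{standard module} is a suitably ordered tensor product of fundamental modules $L(Y_{i,p})$. It is non-trivial if it has at least one factor.

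We use the following two basic properties of $q$-characters.

\begin{theorem}[Frenkel--Mukhin] \label{thm:FM}
Let $L(\m)$ be a simple module in $\CZ$.
\begin{enumerate}
\item[(a)] Every monomial of $\chi_q(L(\m))$ is the product of $\m$ and some of the $A_{i,p+1}^{-1}$, $(i,p)\in\IZ$, with repetitions allowed.
\item[(b)] For each $i\in I$, $\chi_q(L(\m))$ belongs to the subring $\mathcal{K}_i\subset\YZ$ generated by the elements
$$ Y_{j,s}^{\pm1} \quad \big((j,s)\in\IZ,\ j\neq i\big) \qquad\text{and}\qquad Y_{i,p}+Y_{i,p}A_{i,p+1}^{-1} \quad \big(p\in\xi(i)+2\ZZ\big). $$
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 4.1]{FM01}. Part (b) is the inclusion of the image of $\chi_q$ in the kernel of the $i$th screening operator \cite[Theorem 5.1 and Proposition 5.2]{FM01}. It is the analogue of the invariance of ordinary characters under $s_i$.

In \cite{FM01} the spectral parameters range over all of $\CC^\times$. To obtain the form above, send every variable outside $\YZ$ to $1$. This fixes $\chi_q(L(\m))$. The variables occurring in a given $A_{i,aq}$ lie either all inside or all outside $\YZ$, so $A_{i,aq}$ is fixed or sent to $1$, and $Y_{i,a}+Y_{i,a}A_{i,aq}^{-1}$ is fixed or sent to $2$.

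\subsection{The map \texorpdfstring{$\tdxi$}{D}} \label{sec:D}

Following \cite{CL24}, define for $(i,p)\in\IxiZ$ the finite product
\begin{equation} \label{eq:defD}
\tdxi(Y_{i,p}):=\prod_{(j,s)\in\IxiZ}\beta_{j,s}^{\,e_{i,j}(s-p)}\ \in\CC(\mathfrak{t}^*)^\times ,
\end{equation}
and extend multiplicatively to Laurent monomials in these variables. The next two lemmas come from \cite{CL23} and \cite{CL24} respectively. We give direct proofs.

\begin{lemma} \label{lem:A}
If $(i,p+2)\in\IxiZ$, then
\begin{equation} \label{eq:DA}
\tdxi(A_{i,p+1})=\frac{\beta_{i,p+2}}{\beta_{i,p}} .
\end{equation}
\end{lemma}

\begin{proof}
All variables of $A_{i,p+1}$ are indexed by $\IxiZ$, since $p+1\leq\xi(i)-1\leq\xi(k)$ for $k\sim i$. By \eqref{eq:defD}, the factor indexed by $(j,s)$ occurs in $\tdxi(A_{i,p+1})$ with exponent
$$ e_{i,j}(s-p)+e_{i,j}(s-p-2)-\sum_{k\sim i}e_{k,j}(s-p-1) . $$
By \eqref{eq:rec} with $m=s-p-1$, this equals $\delta_{i,j}(\delta_{s,p+2}-\delta_{s,p})$.
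\end{proof}

\begin{lemma} \label{lem:period}
If $(i,p)\in\IxiZ$, then $\tdxi(Y_{i,p-2h})=\tdxi(Y_{i,p})$.
\end{lemma}

\begin{proof}
Let $r_{i,p}:=\tdxi(Y_{i,p-2h})/\tdxi(Y_{i,p})$. Shifting $s$ by $2h$ in the numerator gives
$$ r_{i,p}=\prod_{\substack{(j,s)\in\IZ\\ \xi(j)<s\leq\xi(j)+2h}}\beta_{j,s}^{\,e_{i,j}(s-p)} . $$
If $p\leq\min\xi$, then $s>p$ in every factor. Using (R1) and (R2), and pairing each root with its negative, we get
$$ r_{i,p}=\prod_{\beta\in\Delta}\beta^{-(\beta_{i,p},\beta)}=\prod_{\beta\in\Delta_+}(-1)^{(\beta_{i,p},\beta)}=1 , $$
because the sum of the positive roots has scalar product $2$ with each simple root. For larger $p$, the right-hand side of \eqref{eq:DA} is $2h$-periodic, so Lemma~\ref{lem:A} gives $r_{i,p}\,r_{i,p-2}=\prod_{j\sim i}r_{j,p-1}$. Hence $r_{i,p}=1$ by induction on $p$.
\end{proof}

The ring homomorphism in Theorem~\ref{thm:main} is the periodic extension
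$$ \tdxi:\YZ\longrightarrow\CC(\mathfrak{t}^*), \qquad Y_{i,p}\longmapsto\tdxi(Y_{i,p-2mh}) \quad (m\gg0), $$
which is well defined by Lemma~\ref{lem:period}. Both sides of \eqref{eq:DA} are now $2h$-periodic in $p$, so \eqref{eq:DA} holds for all $(i,p)\in\IZ$. This is the only property of $\tdxi$ that we use from here on.

\section{Specialization of the screening operators} \label{sec:screening}

For a Laurent monomial $\m=\prod Y_{i,p}^{u_{i,p}}$ in $\YZ$, set
$$ \deg_i\m:=\sum_{p}u_{i,p}\,\beta_{i,p}, \qquad \deg\m:=\sum_{i\in I}\deg_i\m . $$
For each $i\in I$, let $\partial_i:\YZ\to\CC(\mathfrak{t}^*)$ be the $\ZZ$-linear map given on monomials by
$$ \partial_i(\m):=(\deg_i\m)\cdot\tdxi(\m) . $$

\begin{proposition} \label{prop:screening}
For every $i\in I$ and every simple module $L(\m)$ in $\CZ$, we have $\partial_i\left(\chi_q(L(\m))\right)=0$.
\end{proposition}

\begin{proof}
On monomials, $\deg_i$ is additive and $\tdxi$ is multiplicative. Therefore
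$$ \partial_i(fg)=\partial_i(f)\,\tdxi(g)+\tdxi(f)\,\partial_i(g) \qquad (f,g\in\YZ), $$
and the kernel of $\partial_i$ is a subring of $\YZ$. By Theorem~\ref{thm:FM}(b), it suffices to show that this kernel contains the generators of $\mathcal{K}_i$. It contains $Y_{j,s}^{\pm1}$ for $j\neq i$ by definition. The monomial $Y_{i,p}A_{i,p+1}^{-1}=Y_{i,p+2}^{-1}\prod_{j\sim i}Y_{j,p+1}$ has $\deg_i$ equal to $-\beta_{i,p+2}$, so \eqref{eq:DA} gives
\[
\partial_i\left(Y_{i,p}+Y_{i,p}A_{i,p+1}^{-1}\right)=\tdxi(Y_{i,p})\left(\beta_{i,p}-\beta_{i,p+2}\cdot\frac{\beta_{i,p}}{\beta_{i,p+2}}\right)=0 . \qedhere
\]
\end{proof}

\begin{remark}
The screening operator $S_i$ of \cite[\S7]{FR99} is the derivation $Y_{j,p}\mapsto\delta_{i,j}Y_{i,p}S_{i,p}$. It takes values in the module generated by symbols $S_{i,p}$ subject to the relations $S_{i,p+2}=A_{i,p+1}S_{i,p}$. Formula \eqref{eq:DA} says exactly that $fS_{i,p}\mapsto\tdxi(f)\beta_{i,p}$ respects these relations, and $\partial_i$ is the composition of $S_i$ with this map.
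\end{remark}

\section{Proof of the main result} \label{sec:proof}

\subsection{An example}

We first show the mechanism on a module that is treated by direct calculation in \cite[\S5.1]{CL24}. Let $Q$ be $1\to2\to3$, with $\xi=(3,2,1)$. The $q$-character of $L(Y_{2,-4})$ is the sum of the six monomials
$$ Y_{2,-4},\quad \frac{Y_{1,-3}Y_{3,-3}}{Y_{2,-2}},\quad \frac{Y_{3,-3}}{Y_{1,-1}},\quad \frac{Y_{1,-3}}{Y_{3,-1}},\quad \frac{Y_{2,-2}}{Y_{1,-1}Y_{3,-1}},\quad \frac{1}{Y_{2,0}} . $$
Call their images under $\tdxi$, in this order, $x_1,\ldots,x_6$. For $i=1,2,3$, Proposition~\ref{prop:screening} reads
\begin{align*}
-(\alpha_1+\alpha_2+\alpha_3)(x_2+x_4)-\alpha_3(x_3+x_5)&=0,\\
-(\alpha_2+\alpha_3)(x_1+x_6)+(\alpha_1+\alpha_2)(x_2-x_5)&=0,\\
-\alpha_2(x_2+x_3)+\alpha_1(x_4+x_5)&=0 .
\end{align*}
The sum of these three equations is $-(\alpha_2+\alpha_3)(x_1+\cdots+x_6)=0$.

\subsection{The general case}

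\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $L(\m)$ be a simple module in $\CZ$. The mesh relation \eqref{eq:mesh} says that $\deg A_{i,p+1}=0$. By Theorem~\ref{thm:FM}(a), all monomials of $\chi_q(L(\m))$ therefore have degree $\deg\m$. Summing Proposition~\ref{prop:screening} over $i$, we obtain
\begin{equation} \label{eq:euler}
0=\sum_{i\in I}\partial_i\left(\chi_q(L(\m))\right)=(\deg\m)\cdot\tdxi\left(\chi_q(L(\m))\right) .
\end{equation}
For $\m=Y_{j,s}$ the factor $\deg\m=\beta_{j,s}$ is a non-zero element of the field $\CC(\mathfrak{t}^*)$, so $\tdxi(\chi_q(L(Y_{j,s})))=0$. The $q$-character of a non-trivial standard module is a non-empty product of $q$-characters of fundamental modules. Since $\tdxi$ is a ring homomorphism, it sends this product to zero.
\end{proof}

\subsection{Simple modules and other types}

Identity \eqref{eq:euler} also applies directly to other simple modules. The case of $\CQ$ below is noted in \cite{CL24}.

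\begin{corollary}
We have $\tdxi(\chi_q(L(\m)))=0$ whenever $\deg\m\neq0$. This covers all non-trivial simple modules in $\CQ$, and all Kirillov--Reshetikhin modules $L(Y_{i,p}Y_{i,p+2}\cdots Y_{i,p+2k-2})$ with $k$ not divisible by $h$.
\end{corollary}

\begin{proof}
The first assertion is \eqref{eq:euler}. For a non-trivial simple module in $\CQ$, the degree is a non-empty sum of positive roots. For a Kirillov--Reshetikhin module we have $(1-\tau^{-1})\deg\m=\beta_{i,p}-\tau^{-k}\beta_{i,p}$, which is non-zero by (R1) unless $h$ divides $k$.
\end{proof}

\begin{remark}
The argument does not need $\mathfrak{g}$ to be simply-laced. Let $\mathfrak{g}$ be any simple Lie algebra, with $q_i$ and $A_{i,a}$ as in \cite{FM01}. Let $D$ be a ring homomorphism from $\ZZ[Y_{i,a}^{\pm1}]_{i\in I,\,a\in\CC^\times}$ to a field $K$. Suppose there are elements $b_{i,a}\in K^\times$ such that every $A_{i,a}$ has degree zero for $\deg Y_{i,a}:=b_{i,a}$, and such that $D(A_{i,aq_i})=b_{i,aq_i^2}/b_{i,a}$. Then $D$ annihilates the $q$-characters of all fundamental modules. Indeed, the results of \cite{FM01} quoted in Theorem~\ref{thm:FM} hold in every type, and the factors of $A_{i,aq_i}$ with first index $i$ are still just $Y_{i,a}$ and $Y_{i,aq_i^2}$. The proofs of Proposition~\ref{prop:screening} and of \eqref{eq:euler} thus apply with $b_{i,a}$ in place of $\beta_{i,p}$.
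\end{remark}

\end{document}
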